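\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Two-site localisation of the vertex-reinforced branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
The vertex-reinforced branching random walk is a population on $\Z$, indexed by a critical Galton--Watson tree conditioned to survive, whose particles prefer the sites that the population has visited more often. Schapira conjectured that it almost surely localises on two sites whenever the weight function is non-decreasing and reciprocally summable. Treating the population as a randomly perturbed dynamical system, we prove this for all regularly varying weights of index greater than one and for all weights that grow at least geometrically. For the remaining weights we exclude localisation on three sites. We also show that Rubin's monopoly theorem extends to a P\'olya urn filled in batches if and only if the batches are at most of the order of the square root of the number of balls.}
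\end{quote}
\medskip

{\small {\bf AMS Subject Classification:} 60K35, 60J80, 60G42.}

\section{Introduction}

\subsection{The model and results.}

A vertex-reinforced random walk jumps to a neighbouring site with probability proportional to a function of the number of earlier visits to that site. If this function is non-decreasing and reciprocally summable, the walk on $\Z$ eventually oscillates between two sites. Schapira~\cite{Sch26} asked whether the same happens to a critical branching population whose members all contribute to the same local times. We answer this question for polynomial and for exponential reinforcement.
\smallskip

Let $\mu$ be a distribution on $\N_0=\N\cup\{0\}$ with mean one and variance $\varsigma^2\in(0,\infty)$. The genealogy is given by \emph{Kesten's tree}. Its root is special. A special particle has $j$ children with probability $j\mu(j)$, and one of them, chosen uniformly, is special. All other particles are ordinary and have offspring distribution $\mu$. The special particles form the \emph{spine}, and the subtrees hanging off the spine are finite.
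\smallskip

Let $w:\N_0\to(0,\infty)$ be non-decreasing. The root is placed at the origin, and $Z_n(x)$ denotes the number of particles of generations $0,\dots,n$ located at $x\in\Z$. Given the tree and the positions up to generation $n$, each child of a particle of generation $n$ at $x$ is placed independently at $x+1$ with probability
\begin{align}
\label{rule}
p_n(x)=\frac{w(Z_n(x+1))}{w(Z_n(x-1))+w(Z_n(x+1))},
\end{align}
and at $x-1$ otherwise. This is the \emph{vertex-reinforced branching random walk} (VRBRW). Let $\mathcal R$ be the set of visited sites and $\mathcal R'$ the set of sites visited infinitely often. Schapira~\cite[Proposition 1.1]{Sch26} proved that
\begin{align}
\label{known}
\sum_{k}\frac1{w(k)}<\infty\qquad\Longrightarrow\qquad \P(|\mathcal R|<\infty)=1\quad\text{and}\quad\P(|\mathcal R'|=2)>0,
\end{align}
and conjectured that the last probability equals one. We consider two classes of weights:
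\begin{itemize}
\item[(P)] $w$ is regularly varying with index $\alpha>1$, for example $w(k)=(k+1)^\alpha$;
\item[(E)] $\liminf_{k\to\infty} w(k+1)/w(k)>1$, for example $w(k)=e^{ck}$.
\end{itemize}

\begin{theorem}
\label{th_loc}
If $w$ is non-decreasing and satisfies {\rm (P)} or {\rm (E)}, then $\P(|\mathcal R'|=2)=1$.
\end{theorem}

Almost sure localisation on two sites was not previously known for any weight. The exponential case is singled out as a challenge in~\cite[Section 1.2]{Sch26}.

Theorem~\ref{th_loc} does not cover the whole conjecture. Weights such as $k\log^2k$ and $e^{\sqrt k}$ remain open, and for them we only have the following result.

\begin{theorem}
\label{th_three}
If $w$ is non-decreasing and $\sum_k 1/w(k)<\infty$, then $\P(|\mathcal R'|=3)=0$.
\end{theorem}

On three sites the model reduces to an urn filled in batches. Let $(\sigma_n)_{n\ge1}$ be positive integers. The urn starts with $U_0$ red and $V_0$ blue balls. At step $n+1$ it receives $\sigma_{n+1}$ balls, which are independently red with probability $w(U_n)/(w(U_n)+w(V_n))$ and blue otherwise. Put $\tau_n=U_n+V_n$,and say that \emph{monopoly} occurs if $(U_n)$ or $(V_n)$ is bounded. For $\sigma_n\equiv1$, Rubin's theorem~\cite{Dav90} says that monopoly is almost sure when $\sum_k1/w(k)<\infty$. Schapira extended this to bounded batches. For general batches he proposed two sufficient conditions~\cite[Section 4]{Sch26}: that $\sum_n\sigma_{n+1}/w(\tau_n-b)$ converges for every $b$, and the stronger condition
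\begin{align}
\label{crit}
\sum_n\frac{\sigma_{n+1}}{w(\lceil\tau_n/2\rceil)}<\infty.
\end{align}
Each of them implies $\sum_k1/w(k)<\infty$. The next theorem identifies the sequences $(\sigma_n)$ for which they are sufficient.

\begin{theorem}
\label{th_urn}
{\rm (a)} If $\sigma_{n+1}=O(\sqrt{\tau_n})$, then monopoly is almost sure for every non-decreasing $w$ with $\sum_k1/w(k)<\infty$.

{\rm (b)} If $\limsup_n\sigma_{n+1}/\sqrt{\tau_n}=\infty$, then for every $\delta>0$ there is a non-decreasing $w$ satisfying~\eqref{crit} for which the probability of monopoly is less than $\delta$.
\end{theorem}

For $\sigma_n=\lceil n^\beta\rceil$ the threshold is $\beta=1$. The $n$-th generation of Kesten's tree has size of order $n$, so the VRBRW lies exactly at this threshold.

\subsection{Related work and motivation}

The vertex-reinforced random walk was introduced by Pemantle~\cite{Pem92}. For linear weights on $\Z$, Pemantle and Volkov~\cite{PV99} proved that its range is finite, and Tarr\`es~\cite{Tar04} proved that it localises on five sites. Two-site localisation under strong reinforcement goes back to Volkov~\cite{Vol06}; see~\cite{BSS14} for general non-decreasing weights. A main tool for one walker is a monotone coupling, built from exponential clocks on directed edges~\cite{Tar11}. As observed in~\cite{Sch26}, such clocks lose their monotonicity when many particles move at once.
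\smallskip

Besides~\eqref{known} and the urn with bounded batches, \cite{Sch26} treats urns with stretched exponential weights and sufficiently large batches. It also proves two-site localisation for the VRBRW confined to three sites with very fast weights such as $e^{ck}$. Urns with batches and power weights were studied by Sidorova~\cite{Sid18} and by Ruszel and Thacker~\cite{RT24}. In Sidorova's critical regime, where the batches grow doubly exponentially, monopoly has probability strictly between zero and one. This already shows that~\eqref{crit} is not always sufficient. What Theorem~\ref{th_urn} adds is the exact threshold.
\smallskip

Our approach shares its dynamical systems viewpoint with the work of Giambartolomei and Sidorova~\cite{GS25} on a supercritical edge-reinforced branching random walk on a triangle. They split the evolution into a deterministic system and perturbations caused by branching and by movement, and the growth of the population makes these perturbations summable. They then control the orbits by a quantity that is monotone up to the perturbations, treat the boundary separately, and obtain events of positive probability by forcing the particles for a while.

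\subsection{Heuristics and an overview of the paper}

By~\eqref{known}, it is enough to show that the process confined to $d\ge3$ sites cannot visit all of them infinitely often. A critical population does not grow geometrically from one generation to the next. However, when the total local time is $k$, the branching fluctuations, the movement fluctuations and the size of a generation are all of order $\sqrt k$. Their relative size therefore decays geometrically with the number of \emph{doublings} of $k$, and on this scale a splitting like that of~\cite{GS25} is available. The perturbations are estimated in Section~\ref{s_pert}. In Section~\ref{s_bdry} we show that if all sites are visited infinitely often, then all local times stay comparable.
\smallskip

In the deterministic system of Section~\ref{s_dyn}, the exits from a site to the right and to the left, each divided by the weight of its target, balance exactly. We do not describe the orbits of this system. We show instead that if one orbit is pushed to the right of another by more than all future perturbations, then the two remain ordered, and they cannot both visit every site forever. This is a version of the monotonicity in~\cite{Tar11} that tolerates errors. The push has the same order as the noise, so it can be forced with probability bounded away from zero. This is done in Section~\ref{s_int}, following the usual pattern of non-convergence proofs~\cite{Pem90}.
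\smallskip

Under (E) a single generation changes the weights by a large factor, and we use a separate argument in Section~\ref{s_exp}. Theorem~\ref{th_urn} is proved in Section~\ref{s_urn}, and Theorems~\ref{th_loc} and~\ref{th_three} in Section~\ref{s_main}.
\smallskip

We put $w(s)=w(\lfloor s\rfloor)$ for real $s\ge0$. Under (E), and under (P) by Potter's bounds~\cite[Theorem 1.5.6]{BGT87}, there are $\beta>1$ and $c>0$ such that
\begin{align}
\label{W}
w(t)\ge c\,(t/s)^\beta\,w(s)\qquad\text{for all }t\ge s\ge1.
\end{align}
The letters $c,C$ denote positive constants that may change from line to line. We use L\'evy's zero-one law and L\'evy's extension of the Borel--Cantelli lemmas~\cite[\S14.3 and \S12.15]{Wil91}.

\section{Random perturbations}
\label{s_pert}

In this section we define the confined process and estimate its fluctuations.
\smallskip

Fix $d\ge3$ and let $I=\{1,\dots,d\}$. The \emph{confined process} follows~\eqref{rule} at the \emph{interior} sites $2,\dots,d-1$, and has $p_n(1)=1$ and $p_n(d)=0$. It starts from arbitrary local times $Z_0$ and a non-empty finite set of particles, which occupy sites of equal parity and are counted in $Z_0$. One of these particles, chosen uniformly, is special. Let $N_n(x)$ be the number of particles of generation $n$ at $x$, and put
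\begin{align*}
\sigma_n=\sum_{x\in I}N_n(x),\qquad \tau_n=\sum_{x\in I}Z_n(x),\qquad \A=\{Z_n(x)\to\infty\text{ for all }x\in I\}.
\end{align*}
Quantities attached to sites outside $I$ are zero.

Let $\F_n$ be generated by the genealogy and the positions up to generation $n$, without the marks indicating the spine. We use two standard facts~\cite{LPP95}. The first $n$ generations have density $\sigma_n/\sigma_0$ with respect to a Galton--Watson forest with offspring distribution $\mu$. Also, given $\F_n$, the special particle of generation $n$ is uniformly distributed. Hence the unmarked process is Markov, and we may generate it by choosing the special particle afresh, uniformly, in each generation. We do so in this section.

An \emph{exit} from $x$ is a particle whose parent is at $x$. Let $R_n(x)$ and $L_n(x)$ count the exits from $x$ to the right and to the left in generations $1,\dots,n$. Put
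\begin{align*}
E_n(x)=R_n(x)+L_n(x)\qquad\text{and}\qquad G_n(x)=E_n(x)-\sum_{m<n}N_m(x).
\end{align*}
Thus $G_n(x)$ is the net gain from branching at $x$. Counting particles gives
\begin{align}
\label{arr}
Z_n(x)&=Z_0(x)+R_n(x-1)+L_n(x+1),\\
\label{flux}
R_n(x)-L_n(x+1)&=\sum_{x'>x}\big(N_n(x')-N_0(x')-G_n(x')\big).
\end{align}

\begin{lemma}
\label{l_size}
For $h>0$ and $m\ge0$ we have $\P(\sigma_i\le h\text{ for some }i\ge m)\le h\min\{1/\sigma_0,\,C/m\}$. Almost surely, $n^{3/4}\le\sigma_n\le n^3$ for all large $n$.
\end{lemma}

\begin{proof}
By the density formula, $(1/\sigma_n)$ is a supermartingale, and $\sigma_0\E(1/\sigma_m)$ is the probability that the Galton--Watson forest survives to generation $m$. This is at most $\min\{1,C\sigma_0/m\}$ by Kolmogorov's estimate~\cite[\S I.9]{AN72}. The first claim follows from the maximal inequality. Applying it with $m=2^j$ and $h=(2m)^{3/4}$ gives the lower bound by the Borel--Cantelli lemma. The upper bound follows from $\E\sigma_n=\sigma_0+\varsigma^2n$.
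\end{proof}

\begin{lemma}
\label{l_lln}
Almost surely, for every $x\in I$, we have $G_n(x)=o(Z_{n-1}(x))+O(1)$ and
\begin{align}
\label{comp}
R_n(x)=\sum_{m<n}\big(E_{m+1}(x)-E_m(x)\big)p_m(x)+o(R_n(x))+O(1).
\end{align}
The analogue of~\eqref{comp} holds for $L_n(x)$. In particular, almost surely on $\A$, for all large $n$ and all $x$,
\begin{align}
\label{crude}
\tfrac12Z_n(x)\le E_{n+1}(x)\le2Z_n(x)\qquad\text{and}\qquad Z_n(x)\le2\big(Z_n(x-1)+Z_n(x+1)\big).
\end{align}
\end{lemma}

\begin{proof}
The offspring numbers of the successive ordinary particles at $x$ are i.i.d.\ with mean one. Those of the special particles at $x$ are i.i.d.\ with finite mean. The number of special particles at $x$ before generation $n$ has compensator $\sum_{m<n}N_m(x)/\sigma_m$. Since $\sigma_m\to\infty$, this number is $o(Z_{n-1}(x))+O(1)$. The estimate of $G_n(x)$ now follows from the strong law of large numbers. Formula~\eqref{comp} is L\'evy's extension of the Borel--Cantelli lemmas, applied to the exits from $x$ one at a time. Finally, $E_{n+1}(x)=Z_n(x)+G_{n+1}(x)+O(1)$, which together with~\eqref{arr} gives~\eqref{crude}.
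\end{proof}

For $h\ge1$ define
\begin{align*}
\nu(h)=\min\{n:\tau_n\ge h\}\qquad\text{and}\qquad\Lambda(h)=\max_{n\le\nu(h)}\Big(\sigma_n+\sum_{x\in I}|G_n(x)|\Big).
\end{align*}

\begin{lemma}
\label{l_mom}
We have $\E\Lambda(h)\le C(\sigma_0+\sqrt h)$, where $C$ depends only on $\mu$ and $d$. This remains true if~\eqref{rule} is replaced by any other rule that depends only on the past.
\end{lemma}

\begin{proof}
Let $G^\circ_n(x)$ be the contribution of the ordinary particles to $G_n(x)$, and put $G_n^\circ=\sum_xG^\circ_n(x)$. Let $J_n\ge0$ be the total contribution of the special particles. Then $\sigma_n=\sigma_0+G_n^\circ+J_n$, and $J_n$ is a sum of $n$ i.i.d.\ non-negative variables with mean $\varsigma^2$. Fewer than $h$ particles reproduce before generation $\nu=\nu(h)$. Hence $G^\circ(x)$ and $G^\circ$, stopped at $\nu$, are martingales with variance at most $\varsigma^2h$. By Doob's inequality and Wald's identity, it suffices to show that $\E\nu\le C\sqrt h$.

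Put $q=\lceil\sqrt h\rceil$. With probability at least $3/4$ we have $\max_{n\le\nu}|G_n^\circ|\le2\varsigma q$. For a large integer $C_1=C_1(\mu)$, with probability at least $3/4$ we have $J_{C_1q}\ge(2\varsigma+1)q$. On both events $\sigma_n\ge q$ for $C_1q\le n\le\nu$, which forces $\nu\le(C_1+1)q$. This estimate holds from every initial state, so $\P(\nu>j(C_1+1)q)\le2^{-j}$ for all $j$.
\end{proof}

\section{Orbits approaching the boundary}
\label{s_bdry}

In this section we assume only~\eqref{W}, and we show that on $\A$ the normalised local times stay away from the boundary of the simplex.

Call an interval $W\subsetneq I$ \emph{$K$-low} at time $n$ if every site of $I\setminus W$ adjacent to $W$ has local time at least $K\max_WZ_n$. The next lemma says that the edge of a low interval cannot keep up with the growth inside it.

\begin{lemma}
\label{l_low}
For every $H\ge1$ there is $K$ such that the following holds almost surely on $\A$ for all large $n$. Suppose that $W=[u,v]$ is $K$-low at time $n$ and $u>1$. Put $k=\max_WZ_n$, and let $n'$ be the first time at which $\max_WZ>Hk$. Then $Z_{n'}(u)\le(3d+11)k$.
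\end{lemma}

\begin{proof}
Take $K\ge4H$. For $n\le m<n'$ we have $Z_m(u)\le Hk$ and $Z_m(u-1)\ge Kk$, so~\eqref{crude} gives $Z_m(u-2)\ge Z_m(u-1)/4$. In particular $u\ge3$. Again by~\eqref{crude}, the generations $m$ with $Z_m(u-1)<2^{i+1}Kk$ produce at most $2^{i+2}Kk$ exits from $u-1$. Using~\eqref{W}, we get
\begin{align*}
\sum_{n\le m<n'}\big(E_{m+1}(u-1)-E_m(u-1)\big)p_m(u-1)\le\sum_{i\ge0}2^{i+2}Kk\,\frac{w(Hk)}{w(2^{i-2}Kk)}\le CH^\beta K^{1-\beta}k.
\end{align*}
We choose $K$ so that the right-hand side is at most $k$. The same bound holds at the other end of $W$ if $v<d$.

Put $Z^*=\sum_{x\in W}Z_{n'}(x)$. By Lemma~\ref{l_lln}, the number of jumps into $W$ between times $n$ and $n'$ is at most $2k+o(Z^*)$, and the gain from branching in $W$ is $o(Z^*)$. At time $n$ there are at most $dk$ particles in $W$. Let $\Omega$ be the number of jumps out of $W$ between times $n$ and $n'$. Then
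\begin{align*}
\sum_{x\in W}N_{n'}(x)+\Omega\le(d+2)k+o(Z^*).
\end{align*}
Since $Z^*\le dHk+\sum_{x\in W}N_{n'}(x)$, we have $Z^*=O(k)$. So the left-hand side above is at most $(d+3)k$ for large $n$.

If $u=v$, then every exit from $u$ leaves $W$. If $u<v$, then $p_m(u)\le1/2$ for $n\le m<n'$. By Lemma~\ref{l_lln}, in this period the exits from $u$ to the right then exceed those to the left by at most $o(k)$. In both cases $E_{n'}(u)-E_n(u)\le2\Omega+o(k)$. Therefore
\begin{align*}
Z_{n'}(u)\le Z_n(u)+N_{n'}(u)+E_{n'}(u)-E_n(u)+o(k)\le(3d+11)k.
\end{align*}
\end{proof}

\begin{prop}
\label{p_bdry}
There is a deterministic $\rho>0$ such that, almost surely on $\A$, we have $\min_xZ_n(x)\ge\rho\tau_n$ for all large $n$.
\end{prop}

\begin{proof}
We show by induction on $\ell$ that there is $K_\ell\ge1$ such that, almost surely on $\A$, eventually no interval of at most $\ell$ sites is $K_\ell$-low. For $\ell=0$ take $K_0=1$.

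For the induction step put $H=(3d+11)K_{\ell-1}^d$, and choose $K_\ell\ge HK_{\ell-1}$ so large that Lemma~\ref{l_low} applies. Suppose that an interval $W=[u,v]$ of at most $\ell$ sites is $K_\ell$-low at a large time $n$. By symmetry we may assume $u>1$. Let $k$ and $n'$ be as in the lemma, and note that $n'<\infty$ on $\A$.

At time $n'$, start from $\{u\}$ and keep adding the next site on the right as long as its local time is less than $K_{\ell-1}$ times the current maximum. Since $Z_{n'}(u)\le(3d+11)k$, the maximum never exceeds $Hk$. Some site of $W$ has local time larger than $Hk$, so we end with an interval strictly smaller than $W$. It is $K_{\ell-1}$-low, because $Z_{n'}(u-1)\ge K_{\ell-1}Hk$. This contradicts the induction hypothesis.

Finally, put $K=K_{d-1}$ and suppose that $\max_xZ_n(x)>K^d\min_xZ_n(x)$. Growing an interval from a minimising site in the same way, now in both directions, produces a $K$-low interval. So we can take $\rho=K^{-d}/d$.
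\end{proof}

\section{A dynamical system with random perturbations}
\label{s_dyn}

In this section and the next we assume (P) and fix $\rho\in(0,1)$. Constants may depend on $w,\mu,d$ and $\rho$. We first write the process as a perturbed orbit of a deterministic system, and then prove a comparison principle for such orbits.

We will use the following inequality, valid for non-increasing $\psi\ge0$ and $\xi\ge0$:
\begin{align}
\label{shift}
\int_a^b\big(\psi(s-\xi)-\psi(s+\xi)\big)\,ds\le2\xi\big(\psi(a-\xi)-\psi(b+\xi)\big).
\end{align}

Fix $z\in(0,\infty)^I$ with $\sum_xz_x=k$. An \emph{orbit} is a continuous curve $y=(y_1,\dots,y_{d-1})$, defined for $t\ge0$, whose coordinates increase strictly from $0$ to $\infty$. One should think of $y_x$ as the number of jumps from $x$ to $x+1$. Put $y_0=y_d=0$ and $u_x=z_x+y_{x-1}+y_x$. The orbit is \emph{internal} if $\min_xu_x\ge\frac\rho4\max_xu_x$ at all times. Its \emph{discrepancy} at an interior site $v$ is
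\begin{align*}
D_v(t)=\int_0^t\frac{dy_v}{w(u_{v+1})}-\int_0^t\frac{dy_{v-1}}{w(u_{v-1})}.
\end{align*}
The deterministic system is the set of equations $D_v\equiv0$.

Now start the confined process from $Z_0=z$. Let $\zeta$ be the first $n$ with $\min_xZ_n(x)<\rho\tau_n$, and put
\begin{align*}
\B=\{\zeta=\infty\},\qquad\e=\frac{\sqrt k}{w(k)},\qquad \G_A=\big\{\Lambda(2^{j+1}k)\le A2^{2j/3}\sqrt k\ \text{ for all }j\ge0\big\}.
\end{align*}
Let $y_x$ be the linear interpolation of the sequence $R_n(x)+1-2^{-n}$. The added term only makes it strictly increasing. Before time $\zeta$, the probabilities $p_n(v)$ at interior sites are bounded away from $0$ and $1$ by (P). Hence $y$ is an orbit almost surely on $\B$. For interior $v$ define the martingale
\begin{align*}
M_n(v)=\sum_{m<n\wedge\zeta}\Big[\frac{R_{m+1}(v)-R_m(v)}{w(Z_m(v+1))}-\frac{L_{m+1}(v)-L_m(v)}{w(Z_m(v-1))}\Big].
\end{align*}
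It was introduced for one walker by Tarr\`es~\cite{Tar04} and adapted to branching in~\cite{Sch26}.

\begin{prop}
\label{p_split}
Let $A\ge1$, and let $k$ be large in terms of $A$. Almost surely on $\B\cap\G_A$, the orbit $y$ is internal, and
\begin{align*}
|D_v(t)-M_{\lfloor t\rfloor}(v)|\le CA\e\qquad\text{for all $t\ge0$ and all interior $v$}.
\end{align*}
\end{prop}

\begin{proof}
Say that generation $n$ is in \emph{phase} $j$ if $2^jk\le\tau_n<2^{j+1}k$. Put $\xi_j=5A2^{2j/3}\sqrt k$, so that $\xi_j\le\rho2^jk/4$ for large $k$. Let $n$ be in phase $j$ and $t\in[n,n+1]$. By~\eqref{arr} and~\eqref{flux},
\begin{align}
\label{errs}
|y_x(t)-L_n(x+1)|\le\xi_j\qquad\text{and}\qquad|u_x(t)-Z_n(x)|\le\xi_j.
\end{align}
Thus $\frac34\rho\tau_n\le u_x(t)\le2\tau_n$, and $y$ is internal.

We turn $D_v$ into $M(v)$ one phase at a time. First, replace $w(u_{v\pm1}(t))$ by $w(Z_n(v\pm1))$. Since $dy_v\le du_{v+1}$ and $dy_{v-1}\le du_{v-1}$, inequality~\eqref{shift} with $\psi=1/w$ bounds the error in phase $j$ by $4\xi_j/w(\rho2^{j-1}k)$.

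Next, replace the increments of $y_v$ by those of $R(v)$, and the increments of $y_{v-1}$ by those of $L(v)$. The sequences $1/w(Z_n(v\pm1))$ are non-increasing. So summation by parts, together with~\eqref{flux}, bounds the error in phase $j$ by $C\xi_j/w(\rho2^{j-1}k)$. The incomplete step from $\lfloor t\rfloor$ to $t$ satisfies the same bound.

By (P) and~\eqref{W}, the total error is at most $CA\e\sum_j2^{2j/3-\beta j}$.
\end{proof}

The next lemma is deterministic. It compares two orbits, and it allows the advantage of the second one to build up gradually.

\begin{lemma}
\label{l_compare}
There is $\eta\in(0,1)$ such that the following holds for all large $k$ and all $0<\gamma\le k^{2/3}/w(k)$. There are no two internal orbits $y,\tilde y$ with the same $z$ whose discrepancies satisfy, for all interior $v$ and all $t$,
\begin{align*}
|D_v(t)|\le\gamma,\qquad|\tilde D_v(t)|\le4\gamma,\qquad\text{and}\qquad\tilde D_v(t)\ge2\gamma\ \text{ whenever }\ \tilde y_{v-1}(t)\ge\eta k.
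\end{align*}
\end{lemma}

\begin{proof}
Suppose that such orbits exist. For interior $v$, let $f_v$ be the increasing homeomorphism of $[0,\infty)$ with $y_v=f_v(y_{v-1})$, and let $g_v=f_v^{-1}$. Put $f_d=g_1=0$ and
\begin{align*}
P_v(r)=\int_0^r\frac{ds}{w(z_{v+1}+s+f_{v+1}(s))},\qquad Q_v(r)=\int_0^r\frac{ds}{w(z_{v-1}+s+g_{v-1}(s))}.
\end{align*}
Then $D_v=P_v(y_v)-Q_v(y_{v-1})$. Define $\tilde f_v,\tilde g_v,\tilde P_v,\tilde Q_v$ from $\tilde y$ in the same way.

Given $t$ and $v$, write $a=y_{v-1}(t)$ and $b=y_v(t)$. Define $t',t''$ by $\tilde y_{v-1}(t')=a$ and $\tilde y_v(t'')=b$, and put
\begin{align*}
e_v(t)=(P_v-\tilde P_v)(b)+(\tilde Q_v-Q_v)(a).
\end{align*}
Direct substitution gives
\begin{align}
\label{id1}
\tilde P_v(\tilde f_v(a))-\tilde P_v(b)&=\tilde D_v(t')-D_v(t)+e_v(t),\\
\label{id2}
\tilde Q_v(a)-\tilde Q_v(\tilde g_v(b))&=\tilde D_v(t'')-D_v(t)+e_v(t).
\end{align}

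{\it Step 1.} We show that the orbits stay close for a while. Let $\theta>0$ be a small constant, chosen below. Since $y$ is internal, all $z_x$ lie in $[\rho k/(4d),k]$. By the uniform convergence theorem~\cite[Theorem 1.5.2]{BGT87}, there is $0<\kappa<\rho/(8d)$ such that for large $k$
\begin{align}
\label{tame}
w(s+3\kappa k)\le(1+\theta)\,w(s-\kappa k)\qquad\text{for all }s\in[\rho k/(4d),k].
\end{align}
Let $t_1$ be the first time at which $\max_xy_x=\kappa k$. Let $\Delta(t)$ be the maximum of
\begin{align*}
|\tilde f_v(y_{v-1}(s))-y_v(s)|\qquad\text{and}\qquad|\tilde g_v(y_v(s))-y_{v-1}(s)|
\end{align*}
over all $s\le t$ and all interior $v$. This function is continuous and $\Delta(0)=0$.

Suppose that $t\le t_1$ and $\Delta(t)\le\kappa k$. The arguments of $w$ in $P_v$ and $\tilde P_v$ differ by at most $\Delta(t)$ for $s\le b$, and the first one increases at least as fast as $s$. The same holds for $Q_v$ and $\tilde Q_v$ when $s\le a$. So~\eqref{shift} and~\eqref{tame} give
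\begin{align}
\label{ebound}
|e_v(t)|\le C\theta\Delta(t)/w(k).
\end{align}
Between the times $t'$ and $t''$, both $\tilde y_{v-1}$ and $\tilde y_v$ are at most $2\kappa k$, so $\tilde u_v\le2k$. As $\tilde y$ is internal, all $w(\tilde u_x)$ are then at most $Cw(k)$. Hence $\tilde P_v$ and $\tilde Q_v$ have slopes at least $c/w(k)$ on the intervals appearing in~\eqref{id1} and~\eqref{id2}. It follows that
\begin{align*}
\Delta(t)\le Cw(k)\gamma+C\theta\Delta(t),
\end{align*}
with $C$ independent of $\theta$. For small $\theta$ this gives $\Delta(t)\le2Cw(k)\gamma=o(k)$. By continuity, this bound holds up to time $t_1$. Decreasing $\theta$ if necessary, we obtain from~\eqref{ebound} that
\begin{align}
\label{e1}
|e_v(t_1)|\le\gamma/2\qquad\text{for all interior }v.
\end{align}

{\it Step 2.} We choose $\eta$. Up to time $t_1$, all $w(u_x)$ are comparable to $w(k)$. Since $|D_v|\le\gamma$ and $w(k)\gamma=o(k)$, each of $y_{v-1}(t_1)$ and $y_v(t_1)$ is at least $c$ times the other, minus $o(k)$. One coordinate equals $\kappa k$, so there is a constant $\eta\in(0,1)$ with $y_x(t_1)\ge\eta k$ for $1\le x\le d-1$. Neither this bound nor Step 1 uses the third assumption of the lemma.

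{\it Step 3.} We show that the orbits remain ordered after $t_1$. For $t\ge t_1$ we have $\tilde y_{v-1}(t')=a\ge\eta k$, so~\eqref{id1} gives
\begin{align}
\label{gap}
\tilde P_v(\tilde f_v(a))-\tilde P_v(b)\ge\gamma+e_v(t).
\end{align}
By~\eqref{e1}, at time $t_1$ we have $\tilde f_v(y_{v-1})>y_v$ for all interior $v$. Let $t^*$ be the first later time at which one of these inequalities fails. On $[t_1,t^*)$ we have $\tilde f_{v+1}(y_v)\ge y_{v+1}$ and $\tilde g_{v-1}(y_{v-1})\le y_{v-2}$. Since $w$ is non-decreasing, each $e_v$ is non-decreasing on this interval. So the left-hand side of~\eqref{gap} stays at least $\gamma/2$ there, and $t^*=\infty$ by continuity. Therefore
\begin{align*}
\frac\gamma2\le\tilde P_v(\tilde f_v(a))-\tilde P_v(b)\le\int_{y_v(t)}^\infty\frac{ds}{w(s)}\qquad\text{for all }t\ge t_1.
\end{align*}
The right-hand side tends to zero, which is a contradiction.
\end{proof}

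\section{Orbits staying away from the boundary}
\label{s_int}

In this section we force the particles to favour the right for a while. By Lemma~\ref{l_compare}, typical behaviour afterwards cannot undo this.

\begin{prop}
\label{p_force}
For every $A_0$ there is $\delta>0$ such that $\P(\B)\le1-\delta$ for all large $k$ and all initial states with $\tau_0=k$ and $\sigma_0\le A_0\sqrt k$.
\end{prop}

\begin{proof}
{\it Step 1.} We find a reference orbit. By Lemma~\ref{l_mom},
\begin{align*}
\P(\G_A^c)\le\frac CA\sum_{j\ge0}\big(A_0+2^{j/2}\big)2^{-2j/3}.
\end{align*}
The generations in phase $j$ have at most $2^{j+1}k+\Lambda(2^{j+1}k)$ children in total, and the mean of this number is at most $C2^jk$. Each such child changes $M(v)$ by at most $1/w(\rho2^jk)$. So Doob's inequality and~\eqref{W} give
\begin{align}
\label{doob}
\E\sup_nM_n(v)^2\le C\sum_{j\ge0}\frac{2^jk}{w(\rho2^jk)^2}\le C\e^2.
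\end{align}
Fix $A$ so large that, with probability at least $3/4$, the event $\G_A$ occurs and $|M_n(v)|\le A\e$ for all $n$ and $v$. Put $\gamma=(C+1)A\e$, where $C$ is the constant of Proposition~\ref{p_split}. Then $\gamma\le k^{2/3}/w(k)$ for large $k$.

We may assume that $\P(\B)>1/2$. By Proposition~\ref{p_split}, there is then an internal orbit with $|D_v|\le\gamma$ for all $v$.
\smallskip

{\it Step 2.} We tilt the jumps. Let $\eta$ be as in Lemma~\ref{l_compare} and put $m=\lfloor\eta k/2\rfloor$. Order the exits from each site by generation, and by a fixed rule within a generation. Call an exit from an interior site $v$ \emph{tilted} if it is among the first $m$ exits from $v$ and its parent is in a generation $n<\zeta$ with $\tau_n\le4k/\rho$. Define a measure $\Q$ by raising, for each tilted exit, the probability of going right by
\begin{align*}
\frac{3\gamma}m\Big(\frac1{w(Z_n(v-1))}+\frac1{w(Z_n(v+1))}\Big)^{-1}=O(k^{-1/2}).
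\end{align*}
There are at most $dk$ tilted exits, and their original probabilities are bounded away from $0$ and $1$. Hence
\begin{align}
\label{cost}
\E\big[(d\Q/d\P)^2\big]\le\big(1+O(1/k)\big)^{dk}\le C_2,
\end{align}
where $C_2$ does not depend on $k$ or on the initial state.

Let $T_n(v)$ be the number of tilted exits from $v$ up to generation $n$. Under $\Q$, the process $M_n(v)-3\gamma T_n(v)/m$ is a martingale, and the estimates of Step 1 hold for it with the same constants. So the event
\begin{align*}
\mathcal E=\G_A\cap\big\{|M_n(v)-3\gamma T_n(v)/m|\le A\e\ \text{ for all }n\text{ and }v\big\}
\end{align*}
has $\Q(\mathcal E)\ge3/4$. By~\eqref{cost} and the Cauchy--Schwarz inequality, $\P(\mathcal E)\ge1/(2C_2)$.
\smallskip

{\it Step 3.} We show that $\P(\mathcal E\cap\B)=0$. On $\mathcal E\cap\B$, the process almost surely defines an internal orbit $\tilde y$ with
\begin{align*}
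|\tilde D_v(t)-3\gamma T_{\lfloor t\rfloor}(v)/m|\le\gamma.
\end{align*}
In particular $|\tilde D_v|\le4\gamma$. If $n$ is in phase $j$ and $\tau_n>4k/\rho$, then
\begin{align*}
E_n(v)\ge Z_n(v)-Z_0(v)-N_n(v)+G_n(v)\ge\rho\tau_n-k-\xi_j\ge2k>m.
\end{align*}
So all of the first $m$ exits from $v$ are tilted.

Suppose that $\tilde y_{v-1}(t)\ge\eta k$, and put $n=\lfloor t\rfloor$. If $\tau_n>4k/\rho$, we have just seen that $E_n(v)\ge m$. Otherwise~\eqref{errs} gives $L_n(v)\ge\eta k-O(\sqrt k)\ge m$. In both cases $T_n(v)=m$, and so $\tilde D_v(t)\ge2\gamma$. Together with the orbit from Step 1, this contradicts Lemma~\ref{l_compare}.
\end{proof}

\begin{prop}
\label{p_poly}
Under {\rm (P)}, we have $\P(\A)=0$ for every initial state.
\end{prop}

\begin{proof}
Take $\rho$ from Proposition~\ref{p_bdry}. Let $\B_h$ be the event that $\min_xZ_n(x)\ge\rho\tau_n$ for all $n\ge\nu(h)$. As $h\to\infty$, these events increase to an event that coincides with $\A$ up to a null set. By L\'evy's zero-one law, $\P(\B_h\,|\,\F_{\nu(h)})$ converges in $L^1$ to the indicator of $\A$.

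On the other hand, by the Markov property and Proposition~\ref{p_force}, this conditional probability is at most $1-\delta$ on $\{\sigma_{\nu(h)}\le A_0\sqrt h\}$ for large $h$. By Lemma~\ref{l_mom}, the complement of this event has probability at most $C/A_0$ for large $h$. Hence $\P(\A)\le C/A_0$ for every $A_0$.
\end{proof}

\section{Exponential reinforcement}
\label{s_exp}

In this section we assume (E). We show that on $\A$ a large family on the sites $\{1,2\}$ cannot leave them, and that such a family eventually captures the spine.

\begin{prop}
\label{p_exp}
Under {\rm (E)}, we have $\P(\A)=0$ for every initial state.
\end{prop}

\begin{proof}
By the Markov property, we may assume that all initial local times are so large that $w(k+1)\ge qw(k)$ from there on, for some $q>1$. Put $g_n=Z_n(1)-Z_n(3)$. An exit from $2$ goes to whichever of the sites $1$ and $3$ has the smaller local time with probability at most $q^{-|g_n|}$. Exits from $4$ can only decrease $g_n$. Let $\rho$ be as in Proposition~\ref{p_bdry}.
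\smallskip

{\it Step 1.} We show that $g_n>0$ eventually, almost surely on $\A$. By L\'evy's zero-one law, it suffices to prove that $\P(\A\,|\,\F_n)\le1-c$ on $\{g_n\le0\}$.

Choose an integer $h\ge1$ with $q^h\ge4$. While $g\le0$, each non-empty batch of exits from $2$ decreases $g$ with probability at least $1/4$. So with probability at least $4^{-h-2}$, either there are finitely many exits from $2$, or $g$ reaches $(-\infty,-h-2]$.

From such a time on, $2^{g_m}(5/4)^{E_m(2)}$ is a supermartingale until $g$ exceeds $-h$. Indeed, $\frac54(\frac p2+2(1-p))\le1$ for $p\ge4/5$. By the maximal inequality, with probability at least $1/2$ the process $g$ never exceeds $-h$ and the supermartingale is bounded.

Suppose that this happens and that $\A$ occurs. By~\eqref{crude} and Proposition~\ref{p_bdry}, $E_m(2)\ge cm$ eventually, so $g_m\le-c'm$ eventually. By Lemma~\ref{l_size}, $\sum_m(\sigma_m+\varsigma^2)q^{g_m}<\infty$. This series bounds the compensator of the number of later jumps from $2$ to $1$. Thus site $1$ is visited finitely often, which contradicts $\A$.
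\smallskip

{\it Step 2.} We show that a near tie is not much more likely than a change of sign. Put $\ell=\lceil\log^2n\rceil$. We claim that for large $n$, on $\{g_n>0,\,N_n(2)\ge\sqrt n\}$,
\begin{align}
\label{switch}
\P(g_{n+1}\le\ell\,|\,\F_n)\le2\,\P(g_{n+1}\le0\,|\,\F_n)+n^{-2}.
\end{align}
Note that $\mu(0)>0$, and fix $j\ge1$ with $\mu(j)>0$. An ordinary particle at $2$ is childless with probability $\mu(0)$. It has exactly $j$ children, all going left, with probability at least $2^{-j}\mu(j)$. Let $N$ be the number of ordinary particles of generation $n$ at $2$ that have one of these two types. Then $N\ge c\sqrt n$, except with probability at most $n^{-3}$.

Condition on everything in this step apart from the types of these $N$ particles. Then $g_{n+1}$ is a constant plus $jX$, where $X$ is binomial with $N$ trials and a success probability bounded away from $0$ and $1$. By Hoeffding's inequality, $|X-\E X|\le\sqrt N\log n$, except with probability at most $n^{-3}$. For $i$ in this range,
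\begin{align*}
\frac{\P(X=i)}{\P(X=i-\ell)}=\exp\Big(O\Big(\frac{\ell\log n}{\sqrt N}\Big)\Big)\le2.
\end{align*}
Summing over $i$ gives~\eqref{switch}.

By Step 1 and the conditional Borel--Cantelli lemma, $\sum_n\P(g_{n+1}\le0\,|\,\F_n)<\infty$ almost surely on $\A$. So by~\eqref{switch}, for large $n$ the inequality $N_n(2)\ge\sqrt n$ implies $g_{n+1}>\ell$. By parity we then have $g_{n+2}=g_{n+1}$. Moreover, $\sum_n(\sigma_{n+2}+\varsigma^2)q^{-\log^2n}<\infty$. Another application of the Borel--Cantelli lemma shows that, almost surely on $\A$, for all large $n$,
\begin{align}
\label{seal}
N_n(2)\ge\sqrt n\qquad\Longrightarrow\qquad R_{n+3}(2)=R_{n+2}(2).
\end{align}

{\it Step 3.} Let $\A_m$ be the event that $\A$ occurs and~\eqref{seal} holds for all $n\ge m$. It suffices to show that $\P(\A_m)=0$. By Step 1, Lemma~\ref{l_size} and Proposition~\ref{p_bdry}, almost surely on $\A$ there are infinitely many $n$ with
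\begin{align}
\label{good}
g_n>0\qquad\text{and}\qquad N_n(2)\ge\tfrac\rho2\sigma_n\ge\tfrac\rho2n^{3/4}.
\end{align}
By L\'evy's zero-one law, it remains to prove that $\P(\A_m\,|\,\F_n)\le1-c$ on~\eqref{good} for large $n$.

We now use the original spine, whose particle in generation $n$ is uniform given $\F_n$. With probability at least $\rho/4$, this particle is at $2$ and its special child goes to $1$. By the law of large numbers, the other particles at $2$ send at least $\rho n^{3/4}/8$ children to $1$ with probability tending to one.

On these events, consider the particles of generation $n+1$ at $1$ together with their descendants. Let $\sigma'_i$ be the size of this family in generation $i$. The family contains the spine, so Lemma~\ref{l_size} applies to it. Using the lemma once for $i\le2n$, and then on dyadic intervals, we find that $\sigma_i'\ge\sqrt i$ for all $i>n$ with probability $1-O(n^{-1/4})$.

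If this happens and $\A_m$ occurs, then~\eqref{seal}, applied at the times $n,n+2,n+4,\dots$, shows inductively that the family never leaves $\{1,2\}$. All particles of late generations belong to it. So site $3$ is visited finitely often, which contradicts $\A_m$.
\end{proof}

\section{Monopoly in the urn}
\label{s_urn}

In this section we prove Theorem~\ref{th_urn}. We prove part (a) in a stronger form, which also applies to Kesten's tree.

Let $w$ be non-decreasing with $\sum_k1/w(k)<\infty$. Call $k\in\N$ a \emph{record} if $w(j)/j\ge w(k)/k$ for all $j\ge k$. Since $w(j)/j\to\infty$, there are infinitely many records.

\begin{prop}
\label{p_urn}
Suppose that for some $A\ge1$ there are infinitely many records $k$ such that
\begin{align}
\label{batch}
\sigma_{n+1}\le A\sqrt k\,(1+\tau_n/k)^{2/3}\qquad\text{for all }n\ge0.
\end{align}
Then monopoly is almost sure.
\end{prop}

\begin{proof}
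By L\'evy's zero-one law, it suffices to bound the conditional probability of monopoly, given the first $n$ steps, from below uniformly in $n$. Fix $n$ and a large constant $K$. Take a record $k\ge2\tau_n$ that satisfies~\eqref{batch} and is large in terms of $A$ and $K$. Let $T$ be the first time at which $\max\{U,V\}\ge k$. Then $\sigma_T\le3A\sqrt k$ and $k/2\le\tau_T-\tau_n\le3k$.
\smallskip

{\it Step 1.} Each ball has the colour of the current leader with probability at least $1/2$. So there is a simple symmetric random walk $(S_i)$ with $|U_m-V_m|\ge S_{\tau_m-\tau_n}$ for all $m\ge n$. By Donsker's theorem, $|U_T-V_T|\ge K\sqrt k$ with probability at least $c(K)>0$. Suppose that this happens and, by symmetry, that red leads. Then
\begin{align*}
U_T\ge k\qquad\text{and}\qquad V_T\le k-(K-3A)\sqrt k.
\end{align*}

{\it Step 2.} Put $\lambda=w(k)/\sqrt k$ and $\hat w(j)=w(\max\{j,k\})$. For $m\ge T$ let
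\begin{align*}
Y_m=\prod_{T\le i<m}\Big(1+\frac\lambda{\hat w(V_i)}\Big)^{V_{i+1}-V_i}\Big(1-\frac\lambda{w(U_i)}\Big)^{U_{i+1}-U_i}.
\end{align*}
Each ball contributes a factor of conditional mean at most one, so $(Y_m)$ is a positive supermartingale with $Y_T=1$.

Let $T'\le\infty$ be the first time after $T$ at which $V\ge U$. If there is no monopoly, then $V_{T'}\ge U_{T'}$, where both sides are infinite if $T'=\infty$. For $T\le i<T'$ we have $\tau_i\le2U_i$, and hence
\begin{align*}
\sigma_{i+1}\le3A\sqrt k\,(U_i/k)^{2/3}\le U_i\qquad\text{and}\qquad w(U_i)\ge w(k)U_i/k.
\end{align*}
Grouping the steps according to the interval $[2^rk,2^{r+1}k)$ that contains $U_i$, we obtain
\begin{align*}
\sum_{T\le i<T'}\sigma_{i+1}\Big(\frac\lambda{w(U_i)}-\frac\lambda{w(U_{i+1})}\Big)\le CA\qquad\text{and}\qquad\sum_{T\le i<T'}\frac{\lambda^2(U_{i+1}-U_i)}{w(U_i)^2}\le C.
\end{align*}
Also $\sum_{j\ge0}\lambda^2/\hat w(j)^2\le3$, because $k$ is a record. We now use the monotonicity of $w$ and the inequality $\log(1+s)\ge s-s^2$ for $|s|\le1/2$. If there is no monopoly, they give
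\begin{align*}
\sup_m\log Y_m\ge\sum_{V_T\le j<V_{T'}}\frac\lambda{\hat w(j)}-\sum_{U_T\le j<U_{T'}}\frac\lambda{w(j)}-CA\ge\frac{\lambda(k-V_T)}{w(k)}-CA\ge K-(C+3)A.
\end{align*}
For large $K$, the maximal inequality shows that this has probability at most $1/2$. So monopoly has conditional probability at least $c(K)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_urn}]
(a) Condition~\eqref{batch} holds for all $k$ with a fixed $A$.
\smallskip

(b) Choose $n_1<n_2<\cdots$ such that $s_j=\sigma_{n_j+1}\ge4$ and $\sum_j8(\tau_0^2+\tau_{n_j}+s_j)/s_j^2<\delta$. Put $k_j=\lceil\tau_{n_j}/2+s_j/4\rceil$, which is an increasing sequence. Let $w=1$ on $[0,k_1)$ and $w=2^j\tau_{n_{j+1}+1}$ on $[k_j,k_{j+1})$. For $n_j<n\le n_{j+1}$ we have $\tau_n/2\ge k_j$, so these $n$ contribute at most $2^{-j}$ to the series in~\eqref{crit}.

Let $(\tilde U_n,\tilde V_n)$ be the urn in which all colours are chosen by a fair coin. By Chebyshev's inequality, with probability greater than $1-\delta$ we have $|\tilde U_n-\tilde V_n|<s_j/2$ for $n\in\{n_j,n_j+1\}$ and all $j$. On this event both counts are below $k_j$ at time $n_j$, and both are at least $k_j$ at time $n_j+1$. Hence $w(\tilde U_n)=w(\tilde V_n)$ for all $n$. If we drive both urns by the same uniform variables, they coincide forever on this event, and there is no monopoly.
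\end{proof}

\section{Localisation}
\label{s_main}

It remains to pass from the confined process to the VRBRW on $\Z$.

Suppose that $\sum_k1/w(k)<\infty$. By~\eqref{known}, almost surely there is a generation $m$ from which on all particles are in the finite set $\mathcal R'$. All particles of late generations descend from the special particle of generation $m$. Hence $\mathcal R'$ is an interval, and by parity it has at least two sites.

Fix $m$ and an interval $I$ of $d\ge3$ sites. On the event that generation $m$ lies in $I$, run the process confined to $I$ from that state, with the same tree and the same uniform variables. The two processes agree until a particle leaves $I$. Taking a union over $m$ and $I$, we see that
\begin{align}
\label{reduce}
\P(|\mathcal R'|=d)=0\quad\text{if}\quad\P(\A)=0\text{ for every initial state of the process confined to $d$ sites}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{th_loc}]
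Combine~\eqref{reduce} with Propositions~\ref{p_poly} and~\ref{p_exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_three}]
Consider the confined process with $d=3$. Given the tree, the pair $(Z_n(1),Z_n(3))$, observed in every second generation, is an urn whose batches are generation sizes. Its total $Z_n(1)+Z_n(3)$ is determined by the tree. By~\eqref{crude}, we may restrict attention to trees for which this total is eventually at least $\tau_n/3$.

By Lemma~\ref{l_mom}, for each $k\ge\sigma_0^2$, with probability at least $1-C/A$ we have $\Lambda(2^jk)\le A2^{2j/3}\sqrt k$ for all $j\ge0$. This implies
\begin{align*}
\sigma_{n+1}\le2A\sqrt k\,(1+\tau_n/k)^{2/3}\qquad\text{for all }n\ge0.
\end{align*}
By Fatou's lemma, with probability at least $1-C/A$ the last bound holds for infinitely many records $k$. So almost surely it does so for some $A$. After increasing $A$, the same bound holds with the total of the urn in place of $\tau_n$. Proposition~\ref{p_urn} now shows that site $1$ or site $3$ is visited finitely often. Hence $\P(\A)=0$, and~\eqref{reduce} completes the proof.
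\end{proof}

\begin{thebibliography}{99}

\bibitem{AN72} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BSS14} A.-L. Basdevant, B.~Schapira and A.~Singh. Localization on 4 sites for vertex-reinforced random walks on $\Z$. \emph{Ann. Probab.}, 42:527--558, 2014.

\bibitem{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Dav90} B.~Davis. Reinforced random walk. \emph{Probab. Theory Related Fields}, 84:203--229, 1990.

\bibitem{GS25} G.~Giambartolomei and N.~Sidorova. Edge-reinforced branching random walk on a triangle. arXiv:2509.17777, 2025.

\bibitem{LPP95} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, 23:1125--1138, 1995.

\bibitem{Pem90} R.~Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.}, 18:698--712, 1990.

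\bibitem{Pem92} R.~Pemantle. Vertex-reinforced random walk. \emph{Probab. Theory Related Fields}, 92:117--136, 1992.

\bibitem{PV99} R.~Pemantle and S.~Volkov. Vertex-reinforced random walk on $\Z$ has finite range. \emph{Ann. Probab.}, 27:1368--1388, 1999.

\bibitem{RT24} W.~M. Ruszel and D.~Thacker. Positive reinforced generalized time-dependent P\'olya urns via stochastic approximation. \emph{J. Theoret. Probab.}, 37, 2024.

\bibitem{Sch26} B.~Schapira. Vertex reinforced branching random walks and generalized time-dependent P\'olya urns. arXiv:2607.16707, 2026.

\bibitem{Sid18} N.~Sidorova. Time-dependent balls and bins model with positive feedback. arXiv:1809.02221, 2018.

\bibitem{Tar04} P.~Tarr\`es. Vertex-reinforced random walk on $\Z$ eventually gets stuck on five points. \emph{Ann. Probab.}, 32:2650--2701, 2004.

\bibitem{Tar11} P.~Tarr\`es. Localization of reinforced random walks. arXiv:1103.5536, 2011.

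\bibitem{Vol06} S.~Volkov. Phase transition in vertex-reinforced random walks on $\Z$ with non-linear reinforcement. \emph{J. Theoret. Probab.}, 19:691--700, 2006.

\bibitem{Wil91} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
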